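\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\gr{{\rm gr}}
\def\ini{{\rm in}}
\def\QF{{\rm QF}}
\def\loc{{\rm loc}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Defect and associated graded rings]{Defect and finite generation of associated graded rings of valuations in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R\rightarrow S$ be an extension of Noetherian local domains, dominated by a rank 1 valuation $\nu^*$, whose quotient field extension is finite and separable. We prove that if $\gr_{\nu^*}(S)$ is a finitely generated $\gr_{\nu^*}(R)$-algebra, then the extension of valuations has no defect. This answers a question of Cutkosky, who settled the case of regular local rings of dimension two. More generally, we determine all finitely generated extensions of rank 1 valued fields for which finite generation can be attained. In higher rank the question has a negative answer, already for threefolds, and we prove a corrected statement. None of this uses resolution of singularities. Assuming embedded local uniformization, we also prove the Abhyankar Jung theorem for associated graded rings for defectless extensions of any rank and characteristic.
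\end{abstract}

\maketitle

\section{Introduction}

Suppose that $R\rightarrow S$ is an inclusion of local domains with quotient fields $K$ and $K^*$, both dominated by a valuation $\nu^*$ of $K^*$. Write $\nu=\nu^*|K$. Let $\mathcal P_\gamma(R)$ and $\mathcal P^+_\gamma(R)$ be the ideals of elements of $R$ of value $\ge\gamma$ and $>\gamma$. Teissier's approach to local uniformization \cite{T1}, \cite{T2} is based on the graded domain
$$
\gr_\nu(R)=\bigoplus_{\gamma}\mathcal P_\gamma(R)/\mathcal P_\gamma^+(R).
$$
We study when the inclusion $\gr_\nu(R)\rightarrow\gr_{\nu^*}(S)$ is finitely generated.

If $K^*/K$ is finite, then $\nu^*/\nu$ has a ramification index $e$, a residue degree $f$ and a defect $\delta(\nu^*/\nu)$ (see Section \ref{SecNot}). The quotient field extension of the graded rings has degree $ef$ (Proposition 3.3 \cite{C1}), so it does not see the defect. For algebraic function fields of characteristic zero, Cutkosky's generalization of the Abhyankar Jung theorem makes $\gr_{\nu^*}(S)$ free of rank $ef$ over $\gr_\nu(R)$ after blowing up (Theorem 1.6 \cite{C1}, Theorem 1.5 \cite{C3}). In a defect extension found by Cutkosky and Piltant, finite generation fails after all sequences of monoidal transforms (\cite{CP}, Example 1.3 \cite{C1}).

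In the introduction of \cite{C2}, Cutkosky asks whether finite generation forces the defect to vanish, and he observes that separability must be assumed. He gives a positive answer when $R$ and $S$ are excellent regular local rings of dimension two (Theorem 0.1 \cite{C2}). His proof rests on the explicit generating sequences of such rings. Our first theorem removes the assumptions of dimension two, regularity and excellence for valuations of rank 1.

\begin{Theorem}\label{ThmA}
Suppose that $K^*/K$ is finite and separable, $\nu^*$ has rank 1, and $R\subset S$ are Noetherian local rings of $K$ and $K^*$ dominated by $\nu^*$. If $\gr_{\nu^*}(S)$ is a finitely generated $\gr_\nu(R)$-algebra, then $\delta(\nu^*/\nu)=0$.
\end{Theorem}

The Noetherian hypothesis is needed, since the valuation rings of an immediate extension have equal graded rings (Lemma 3.2 \cite{C1}).

Theorem \ref{ThmA} comes from a criterion which also covers inseparable and transcendental extensions. Fix a Noetherian local ring $R_0$ of $K$ dominated by $\nu$. A {\it model} of a field $E$, with $K\subset E\subset K^*$, is a local ring of $E$ which is essentially of finite type over $R_0$ and dominated by $\nu^*$. When $\nu^*$ has rank 1, let $\overline A$ be the closure of a subring $A$ in the completion of $K^*$, and put
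$$
E^\dagger=\bigcup_{A\text{ a model of }E}\QF(\overline A).
$$
This field lies between the henselization and the completion of $E$. We call $\gr_{\nu^*}(S)$ {\it essentially finitely generated} over $\gr_\nu(R)$ if it is generated by $\gr_\nu(R)$, its degree zero part $S/m_S$, and finitely many further elements.

\begin{Theorem}\label{ThmB}
Suppose that $K^*/K$ is a finitely generated field extension and $\nu^*$ has rank 1. The following are equivalent.
\begin{enumerate}
\item[1)] There are models $R\subset S$ of $K$ and $K^*$ such that $\gr_{\nu^*}(S)$ is essentially finitely generated over $\gr_\nu(R)$.
\item[2)] There are such models containing any given finite subsets of the valuation rings $V_\nu$ and $V_{\nu^*}$.
\item[3)] There are $t_1,\ldots,t_l\in V_{\nu^*}$, with initial forms algebraically independent over $\gr_\nu(V_\nu)$, such that for $E=K(t_1,\ldots,t_l)$ the extension $K^*E^\dagger/E^\dagger$ is finite and defectless.
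\end{enumerate}
If $K^*/K$ is finite, then 3) says that $[K^*K^\dagger:K^\dagger]=ef$, and in 2) we can take $\gr_{\nu^*}(S)$ to be a free $\gr_\nu(R)$-module of rank $ef$.
\end{Theorem}

When $R_0=K$ is a ground field, the theorem tells us which rank 1 valuations have a finitely generated graded ring on some model. This case should be compared with Teissier's results on Abhyankar valuations in \cite{T2}. The corresponding problem for the valuation rings themselves, in a finite extension, is Knaf's conjecture, which was proven by Datta \cite{D}.

Our method also extends to all dimensions the results on splitting in Theorem 0.5 \cite{C2}.

\begin{Theorem}\label{ThmC}
Suppose that $K^*/K$ is finite, $\nu^*$ has rank 1, and $R\subset S$ are Noetherian local rings of $K$ and $K^*$ dominated by $\nu^*$. If $\gr_{\nu^*}(S)$ is a finite $\gr_\nu(R)$-module, then $\overline S$ is finite over $\overline R$ and
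$$
[\QF(\overline S):\QF(\overline R)]=ef.
$$
If moreover the natural map $\hat S\rightarrow\overline S$ is injective, then $\nu^*$ is the only extension of $\nu$ to $K^*$ which dominates $S$.

When $\nu$ has rational rank 1 and $V_\nu/m_\nu$ is algebraic over $R/m_R$, it suffices to assume finite generation as an algebra.
\end{Theorem}

Theorems \ref{ThmA}--\ref{ThmC} are proven in Section \ref{SecOne}.

Cutkosky's two dimensional theorem holds for valuations of any rank. The following example shows that this is special to dimension two. It places the classical inseparable defect extension of F. K. Schmidt (see \cite{Ku}) in the residue field of a divisor.

\begin{Example}\label{Ex1}
Let $k$ have characteristic $p>0$. Put $u=y^p-t^{p-1}y$ and
$$
R=k[x,u,t]_{(x,u,t)}\subset S=k[x,y,t]_{(x,y,t)}.
$$
Then $K^*/K$ is Galois of degree $p$, with group generated by $y\mapsto y+t$. Choose $\varphi\in xk[[x]]$ transcendental over $k(x)$. For $h\in S$ not divisible by $t$, set
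$$
\nu^*(t^ah)=(a,{\rm ord}_x\,h(x,\varphi,0))\in\ZZ^2_{\rm lex}.
$$
This valuation is Galois invariant and has residue field $k$. Both $R$ and $S$ have semigroup $\NN^2$. Thus $\gr_\nu(R)=\gr_{\nu^*}(S)$, although $\delta(\nu^*/\nu)=1$.
\end{Example}

To correct the statement, suppose that $K^*/K$ is finite and $\nu$ has rank $r$. For $0\le i\le r$, let $\nu_i$ and $\nu_i^*$ be the coarsenings of rank $i$ of $\nu$ and $\nu^*$. Let $K_i\subset K_i^*$ be their residue fields, so that $K_0=K$ and $K_0^*=K^*$. Let $R_{(i)}$ and $S_{(i)}$ be the localizations of $R$ and $S$ at their centers.

\begin{Theorem}\label{ThmD}
Consider the following conditions.
\begin{enumerate}
\item[1)] $\delta(\nu^*/\nu)=0$.
\item[2)] Given a finite subset of $V_{\nu^*}$, every sufficiently large model $R$ of $K$ is contained in a model $S$ of $K^*$ with the following properties. The ring $S$ contains the given subset, it is a localization of a finite $R$-algebra, and $\gr_{\nu_i^*}(S_{(i)})$ is free of rank $e(\nu_i^*/\nu_i)f(\nu_i^*/\nu_i)$ over $\gr_{\nu_i}(R_{(i)})$ for $1\le i\le r$.
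\item[3)] There are Noetherian local rings $R\subset S$ of $K$ and $K^*$, dominated by $\nu^*$, such that $\gr_{\nu_i^*}(S_{(i)})$ is a finitely generated $\gr_{\nu_i}(R_{(i)})$-algebra for $1\le i\le r$.
\end{enumerate}
Then 1) implies 2), and 2) implies 3). If $K_i^*/K_i$ is separable for $0\le i<r$, then the three conditions are equivalent.
\end{Theorem}

Theorem \ref{ThmD} is proven in Section \ref{SecRank}. Example \ref{Ex1} shows that separability of $K^*/K$ alone is not enough for the equivalence. Example \ref{Ex2} shows that 3) cannot be weakened to the case $i=r$.

The ring $S$ in 2) need not be normal. In \cite{C1} it is asked whether, given resolution of singularities, freeness holds in a defectless extension with $R$ regular and $S$ its local normalization in $K^*$. The answer is yes.

\begin{Theorem}\label{ThmE}
Suppose that $K^*/K$ is finite and $\delta(\nu^*/\nu)=0$. There is a finite set $\Sigma\subset V_\nu\setminus\{0\}$ with the following property. Let $R$ be a regular model of $K$ in which the elements of $\Sigma$ are units times monomials in one regular system of parameters. Let $S$ be the localization, at the center of $\nu^*$, of the integral closure of $R$ in $K^*$. Then
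\begin{enumerate}
\item[1)] $\gr_{\nu^*}(S)$ is free of rank $ef$ over $\gr_\nu(R)$.
\item[2)] The sum of the components of $\gr_{\nu^*}(S)$ with degrees in $\Gamma_\nu$ is $\gr_\nu(R)\otimes_{R/m_R}S/m_S$.
\end{enumerate}
\end{Theorem}

Theorem \ref{ThmE} is proven in Section \ref{SecAJ}. The ring in 2) is the ring of invariants of the diagonalizable group scheme with character group $\Gamma_{\nu^*}/\Gamma_\nu$. The earlier results of this kind are for dimension two \cite{GHK}, \cite{GK}, \cite{C4} and for function fields of characteristic zero \cite{C1}, \cite{C3}.

We say that $\nu$ has {\it embedded local uniformization} if every finite subset of $V_\nu\setminus\{0\}$ becomes monomial, in the above sense, in some regular model. For excellent $R_0$ this is known in residue characteristic zero \cite{H} and in dimension at most three \cite{CoP}, \cite{CJS}. Theorems \ref{ThmA} and \ref{ThmE} have the following consequence.

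\begin{Corollary}
Suppose that $K^*/K$ is finite and separable, and that $\nu$ has rank 1 and has embedded local uniformization. Then the conclusions of Theorem \ref{ThmE} hold for some regular model $R$ if and only if $\delta(\nu^*/\nu)=0$.
\end{Corollary}

Theorem \ref{ThmE} answers Question 1.4 \cite{C3}, which asks for finiteness with both rings normal, for valuations having embedded local uniformization. We do not answer that question without this hypothesis. The recent announcements on resolution in positive characteristic reported in \cite{PS} are not used here.

The main step in the proof of Theorem \ref{ThmA} is to construct a valuation basis out of generators $\ini(s_1),\ldots,\ini(s_m)$ of the graded ring. Because $S$ is Noetherian, successive subtraction of initial forms expands each $x\in S$ as a convergent series in the $s_j$, with no term of value less than $\nu^*(x)$. Over a henselian base field, the monomials in the $s_j$ can all be rewritten in one finite basis without lowering values. This is modeled on the use of residue norms and cartesian spaces in nonarchimedean analysis \cite{BGR}.

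\section{Notation and Preliminaries}\label{SecNot}

\subsection{Local algebra}
A local ring of a field $K$ is a local domain with quotient field $K$. We write $m_A$ for the maximal ideal of a local ring $A$ and $\hat A$ for its $m_A$-adic completion. If $B$ is a subring of a valuation ring, then $B_\loc$ is its localization at the center of the valuation. The ring $\gr(B_\loc)$ is generated by $\gr(B)$ and the residue field of $B_\loc$. In particular, $\gr(B_\loc)=\gr(B)$ if the center is a maximal ideal.

The models of a field form a directed set whose union is the valuation ring. A statement holds for all {\it sufficiently large} models if it holds for all models containing some fixed finite set. A valuation of $K$ which dominates a Noetherian local ring of $K$ has finite rank (Appendix 2 \cite{ZS}).

\subsection{Valuation theory}\label{SubVal}
We write $V_\nu$, $m_\nu$ and $\Gamma_\nu$ for the valuation ring, its maximal ideal and the value group, and $K^h$ for the henselization. References are \cite{E} and \cite{Ku}. If $K^*/K$ is finite, the defect is defined by
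$$
[(K^*)^h:K^h]=e\,f\,p^{\delta(\nu^*/\nu)},
$$
where $p$ is the residue characteristic. In residue characteristic zero this degree is $ef$, and $\delta=0$. If $\nu$ has rank 1 and $K^*/K$ is separable, then $[(K^*)^h:K^h]$ is also the degree of the extension of completions.

A basis $b_1,\ldots,b_n$ of $K^*$ over $K$ is a {\it valuation basis} if
$$
\nu^*\Big(\sum c_jb_j\Big)=\min_j\nu^*(c_jb_j)\quad\text{for all }c_j\in K.
$$
One exists if and only if $[K^*:K]=ef$. In that case we can take the products of lifts of a residue field basis with elements whose values represent the cosets of $\Gamma_\nu$ in $\Gamma_{\nu^*}$. We call such a family of products {\it standard}, and always take $b_1=1$ in it. If $A\subset V_\nu$ is a subring and $B=\bigoplus Ab_j$ is a subring of $V_{\nu^*}$, where the $b_j$ are a valuation basis, then $\mathcal P_\gamma(B)=\bigoplus\mathcal P_{\gamma-\nu^*(b_j)}(A)b_j$, and similarly for $\mathcal P_\gamma^+$. Hence
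\begin{equation}\label{eqFree}
\gr_{\nu^*}(B)=\bigoplus_j\gr_\nu(A)\,\ini(b_j).
\end{equation}

With the notation of Theorem \ref{ThmD}, let $\mu_i$ and $\mu_i^*$ be the rank 1 valuations induced by $\nu_i$ and $\nu_i^*$ on $K_{i-1}$ and $K_{i-1}^*$. The defect is additive under composition:
\begin{equation}\label{eqAdd}
\delta(\nu^*/\nu)=\sum_{i=1}^r\delta(\mu_i^*/\mu_i).
\end{equation}
Indeed, with respect to $\nu_1$ the field $K^h$ is henselian and unramified over $K$, with residue field $K_1^h$, and likewise for $K^*$. The defect can be computed on strict henselizations, so
$$
[(K^*)^h:K^h]=e(\nu_1^*/\nu_1)\,[(K_1^*)^h:K_1^h]\,p^{\delta(\nu_1^*/\nu_1)}.
$$
Now (\ref{eqAdd}) follows by induction on $r$.

\subsection{Closures of local rings}
In this subsection $\nu^*$ has rank 1 and $\Omega$ is the completion of $K^*$. The ring $\overline A$ below is the ring $\hat A/P(\hat A)_\infty$ of \cite{CG} and \cite{C1}.

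\begin{Lemma}\label{LemClosed}
Let $A\subset\Omega$ be a Noetherian local ring dominated by $\nu^*$.
\begin{enumerate}
\item[1)] A finitely generated $A$-submodule $N$ of $\Omega$ has only finitely many values below any given bound. If $A$ is complete, then $N$ is closed in $\Omega$.
\item[2)] $\overline A$ is a quotient of $\hat A$, and $\gr_{\nu^*}(\overline A)=\gr_{\nu^*}(A)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $N_\gamma=\{x\in N\mid\nu^*(x)\ge\gamma\}$. The values of $m_A$ have a positive lower bound, so $N_\gamma$ contains some $m_A^kN$. Thus $N/N_\gamma$ has finite length, which gives the first assertion. If $A$ is complete, then each $m_A^kN$ contains some $N_\gamma$ by Chevalley's theorem, since $\bigcap N_\gamma=0$. The two topologies on $N$ then agree, so $N$ is complete and hence closed.

Cauchy sequences for the $m_A$-adic topology converge in $\Omega$, so we have a homomorphism $\hat A\rightarrow\Omega$. Its image is closed by 1) and contains $A$ as a dense subring. This proves 2).
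\end{proof}

\begin{Lemma}\label{LemDagger}
Let $E\subset K^*$ be a finitely generated extension of $K$. The valuation ring of $E^\dagger$ is the union of the rings $\overline A$, where $A$ runs over the models of $E$. In particular, $E^\dagger$ is henselian.
\end{Lemma}

\begin{proof}
Let $a,b\in\overline A$ with $b\neq0$ and $\nu^*(a)\ge\nu^*(b)$. Choose $k$ so that all elements of $m_A^k$ have value $>\nu^*(b)$. Choose $a_0,b_0\in A$ congruent to $a,b$ modulo $m_A^k\overline A$. There is a model $B\supset A$ containing $a_0/b_0$ and $b_0^{-1}m_A^k$. Then $a/b_0\in\overline B$, and $b/b_0$ is a unit of $\overline B$. Thus $a/b\in\overline B$. Finally, a directed union of complete local rings along local inclusions is henselian.
\end{proof}

\section{Finite generation along valuations of rank 1}\label{SecOne}

Let $F'/F$ be a finite extension of fields valued by $\nu^*$, and fix a basis $b_1,\ldots,b_n$. Put
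$$
\omega\Big(\sum c_jb_j\Big)=\min_j\nu^*(c_jb_j).
$$
Then $\omega\le\nu^*$. Call $x$ {\it tight} if $\omega(x)=\nu^*(x)$. Multiples of tight elements by elements of $F$ are tight. Since $\omega$ satisfies the ultrametric inequality,
\begin{equation}\label{eqTight}
\text{$x$ is tight if it is a finite sum of tight elements of value $\ge\nu^*(x)$.}
\end{equation}

\begin{Lemma}\label{LemBasis}
Suppose that $\nu^*$ has rank 1.
\begin{enumerate}
\item[1)] If a finite set $U\subset F'\setminus\{0\}$ spans $F'$ over $F$, there is a basis for which all elements of $U$ are tight.
\item[2)] If $F$ is henselian and $u_1,\ldots,u_m\in F'\setminus\{0\}$, there is a basis for which all monomials $u^\alpha$, $\alpha\in\NN^m$, are tight.
\item[3)] Let $E$ be a dense subfield of $F$, and let $D$ be an $E$-subspace of $F'$ which spans $F'$ over $F$. A basis for which all elements of $D$ are tight is a valuation basis.
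\end{enumerate}
\end{Lemma}

\begin{proof}
1) Take determinants with respect to some fixed basis. Among the bases contained in $U$, choose one which minimizes
$$
\nu^*(\det(b_1,\ldots,b_n))-\sum_j\nu^*(b_j).
$$
Let $x=\sum c_jb_j\in U$. If $c_j\ne0$, replacing $b_j$ with $x$ gives another basis and changes this quantity by $\nu^*(c_jb_j)-\nu^*(x)$. Thus $\nu^*(c_jb_j)\ge\nu^*(x)$ for all $j$, and $x$ is tight.

2) Enlarging the list, we may assume that $F'=F[u_1,\ldots,u_m]$. Let $n_j$ be the degree of $u_j$ over $F$. Since $F$ is henselian, the conjugates of $u_j$ all have the same value. The minimal polynomial therefore gives a relation
$$
u_j^{n_j}=\sum_{i=1}^{n_j}a_{ji}u_j^{n_j-i}\quad\text{with }a_{ji}\in F,\ \nu^*(a_{ji})\ge i\,\nu^*(u_j).
$$
Apply 1) to the monomials $u^\alpha$ with $\alpha_j<n_j$ for all $j$. By these relations, (\ref{eqTight}) and induction on the total degree, every monomial is tight.

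3) Write $0\ne x\in F'$ as $\sum a_id_i$ with $a_i\in F$ and $d_i\in D$. Replacing the $a_i$ with sufficiently close elements of $E$ changes neither $\nu^*(x)$ nor $\omega(x)$. Thus $x$ is tight.
\end{proof}

The next proposition is the principal result of this section. Models in its statement are taken over $R_0=R$.

\begin{Proposition}\label{PropMain}
Suppose that $R\subset S$ are Noetherian local rings of $K$ and $K^*$, dominated by a valuation $\nu^*$ of rank 1. Suppose that $S/m_S$ is a finitely generated field extension of $R/m_R$, and that $\gr_{\nu^*}(S)$ is essentially finitely generated over $\gr_\nu(R)$. Then condition 3) of Theorem \ref{ThmB} holds.
\end{Proposition}

\begin{proof}
Choose nonzero $s_1,\ldots,s_m\in S$ whose initial forms, together with $\gr_\nu(R)$ and $S/m_S$, generate $\gr_{\nu^*}(S)$. Include among them lifts of generators of the field extension $R/m_R\rightarrow S/m_S$.

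\smallskip
{\it Step 1. Each ideal $\mathcal P_\gamma(\overline S)$ is generated by the elements $cs^\alpha$ which it contains, where $c\in R$ and $\alpha\in\NN^m$.}

Let $I$ be the ideal of $\overline S$ generated by these elements, and let $0\ne a\in\mathcal P_\gamma(\overline S)$. Since $\gr_{\nu^*}(\overline S)=\gr_{\nu^*}(S)$, we can subtract an element of $I$ from $a$ so as to increase its value. Repeat this with the remainder. By Lemma \ref{LemClosed}, the remainders either become zero or tend to zero, and $I$ is closed. Hence $a\in I$.

\smallskip
Choose $t_1,\ldots,t_l$ among the $s_j$ whose initial forms are a transcendence basis of $\QF(\gr_{\nu^*}(S))$ over $\QF(\gr_\nu(R))$. These two fields are also the quotient fields of the graded rings of $V_{\nu^*}$ and $V_\nu$ (Lemma 3.1 \cite{C1}). Put $E=K(t_1,\ldots,t_l)$ and $V_E=V_{\nu^*}\cap E$. Every homogeneous element of $\gr_{\nu^*}(V_{\nu^*})$ satisfies a nontrivial homogeneous algebraic relation over $\gr_{\nu^*}(V_E)$. It follows that $\Gamma_{\nu^*}$ is torsion modulo the value group of $E$, and that the residue field of $K^*$ is algebraic over that of $E$.

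\smallskip
{\it Step 2. There are a model $A$ of $E$ and elements $w_1,\ldots,w_q\in V_{\nu^*}$ such that $\sum\overline Aw_i$ is a ring containing $\overline S$.}

Choose $N\ge1$ and $c_j\in V_E$ such that each $y_j=s_j^N/c_j$ has value zero. Choose monic $P_j\in V_E[Y]$ with $\nu^*(P_j(y_j))>0$. Clearing denominators, write $P_j(y_j)=a_j/d_j$ with $a_j\in S$ and $0\ne d_j\in R[t_1,\ldots,t_l]$. Applying Step 1 to $a_j$ and dividing by $d_j$, we obtain finite sums
\begin{equation}\label{eqP}
P_j(y_j)=\sum_k\sigma_{jk}z_{jk},\qquad\sigma_{jk}\in\overline S,
\end{equation}
where each $z_{jk}$ has positive value and is an element of $E$ times a monomial $s^{\alpha_{jk}}$. Consequently
\begin{equation}\label{eqZ}
z_{jk}^N=h_{jk}\,y^{\alpha_{jk}}\quad\text{with }h_{jk}\in E,\ \nu^*(h_{jk})>0.
\end{equation}
Let $A$ be a model of $E$ containing the $c_j$, the $h_{jk}$ and the coefficients of the $P_j$. Let $C$ be the localization, at the center of $\nu^*$, of the subring of $K^*$ generated by $S$, $A$, the $y_j$ and the $z_{jk}$. It is essentially of finite type over $S$, so it is Noetherian.

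Let $\mathfrak p$ be a prime ideal of $\overline C$ containing $m_A$. By (\ref{eqZ}) it contains the $z_{jk}$, and then by (\ref{eqP}) it contains the $P_j(y_j)$. Since $s_j^N=c_jy_j$, it contains every $s_j$ of positive value. It also contains $m_R$. By Step 1, it contains $m_{\overline S}$.

The images of the $y_j$ and $s_j$ in the domain $\overline C/\mathfrak p$ are integral over $A/m_A$, so they generate a finite field extension $k'$ of $A/m_A$. The image of $S$ is the field $S/m_S$, which lies in $k'$ by our choice of the $s_j$. Thus the image of $C$ is $k'$. Therefore $\mathfrak p\cap C=m_C$, and $\mathfrak p$ is the maximal ideal of $\overline C$.

We have shown that $\overline C/m_A\overline C$ is Artinian, with residue field finite over $A/m_A$. It is thus generated as an $A$-module by the classes of finitely many nonzero $w_1,\ldots,w_q\in C$. Since $\overline A$ is complete and $\overline C$ is $m_A$-adically separated, $\overline C=\sum\overline Aw_i$.

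\smallskip
{\it Step 3. Construction of a valuation basis.}

Let $F=E^\dagger$ and $F'=\sum Fw_i$. This is a domain of finite dimension over $F$, so it is a field. It contains $S$, and the $w_i$ lie in $K^*$, so $F'=K^*F$. The field $F$ is henselian by Lemma \ref{LemDagger}. By 2) of Lemma \ref{LemBasis}, there is a basis of $F'$ for which all monomials in the $s_j$ and $w_i$ are tight.

Let $0\ne x\in S$. By Steps 1 and 2, $x$ is a finite sum of terms $a\,w_i\,c\,s^\alpha$ with $a\in\overline A$, $c\in R$ and $\nu^*(cs^\alpha)\ge\nu^*(x)$. Each term is tight and has value $\ge\nu^*(x)$. By (\ref{eqTight}), $x$ is tight. Hence so is every element of the $E$-algebra
$$
D=\{x/d\mid x\in S,\ 0\ne d\in R[t_1,\ldots,t_l]\}.
$$
The $F$-span of $D$ is a subfield of $F'$ containing $F$ and $S$, so it equals $F'$. By 3) of Lemma \ref{LemBasis}, our basis is a valuation basis. Thus $F'/F$ is defectless.
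\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Looking at degree zero, we see that $S/m_S$ is finitely generated over $R/m_R$. Thus Proposition \ref{PropMain} applies, and $l=0$ since $K^*/K$ is algebraic. The fields $K^\dagger$ and $K^*K^\dagger$ lie in the completions $\widehat K$ and $\widehat{K^*}$, so $[K^*K^\dagger:K^\dagger]=ef$. By separability,
$$
ef\le[(K^*)^h:K^h]=[\widehat{K^*}:\widehat K]\le[K^*K^\dagger:K^\dagger]=ef.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Let $\ini(s_1),\ldots,\ini(s_m)$ be module generators. The $\overline R$-module $\sum_j\mathcal P_{\gamma-\nu^*(s_j)}(\overline R)s_j$ is closed by Lemma \ref{LemClosed}. It is dense in $\mathcal P_\gamma(\overline S)$ by the argument of Step 1, so it equals $\mathcal P_\gamma(\overline S)$. Taking $\gamma=0$ shows that $\overline S$ is finite over $\overline R$. By 1) of Lemma \ref{LemBasis}, there is a basis of $\QF(\overline S)$ over $\QF(\overline R)$ for which the $s_j$ are tight. By (\ref{eqTight}), every element of $\overline S$ is tight. The basis is therefore a valuation basis, and the degree is $ef$.

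Suppose that $\hat S=\overline S$, and let $\nu'$ be an extension of $\nu$ to $K^*$ dominating $S$. The closure of $S$ for $\nu'$ is $\overline S/P$, where $P$ is a prime with $P\cap\overline R=0$. As $\overline S$ is a domain integral over $\overline R$, we have $P=0$. Thus $\nu'$ gives an extension of the valuation of $\QF(\overline R)$ to $\QF(\overline S)$. There is only one such extension since the degree is $ef$. Hence $\nu'=\nu^*$.

For the last statement, fix $0\ne x\in m_R$. Any homogeneous $h\in\gr_{\nu^*}(S)$ satisfies $h^a=c\,\ini(x)^b$ for some $a\ge1$, $b\ge0$ and $c\in V_{\nu^*}/m_{\nu^*}$. As $c$ is algebraic over $R/m_R$, the element $h$ is integral over $\gr_\nu(R)$.
\end{proof}

Two more lemmas are needed for Theorem \ref{ThmB}. The first holds in any rank.

\begin{Lemma}\label{LemLattice}
Suppose that $F'/F$ has a valuation basis. Let $V$ be the valuation ring of $F$, and let $g=(g_1,\ldots,g_m)$ be generators of $F'/F$ which are integral over $V$. There are a valuation basis $\beta_1,\ldots,\beta_n$ and a finite subset of $V$ such that $A[g]=\bigoplus A\beta_j$ for every subring $A\subset V$ containing this subset.
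\end{Lemma}

\begin{proof}
Let $b_1,\ldots,b_n$ be a valuation basis. From a finite set of generators of the $V$-module $V[g]$, choose $\beta_1=\sum x_jb_j$ of least value. Reindex so that $\nu^*(\beta_1)=\nu^*(x_1b_1)$. Any other generator $\sum y_jb_j$ has $y_1/x_1\in V$. Thus $V[g]=V\beta_1\oplus N$ for a finitely generated module $N\subset\sum_{j>1}Fb_j$. For $c\in F$ and $y\in\sum_{j>1}Fb_j$, the first coordinate shows that $\nu^*(c\beta_1+y)\le\nu^*(c\beta_1)$. Hence
$$
\nu^*(c\beta_1+y)=\min\{\nu^*(c\beta_1),\nu^*(y)\}.
$$
Continuing with $N$, we obtain a $V$-basis $\beta_1,\ldots,\beta_n$ of $V[g]$ which is a valuation basis. It suffices for $A$ to contain the coefficients expressing the $\beta_j$ as polynomials in $g$, and the coordinates of $1$ and of the $g_i\beta_j$ in this basis.
\end{proof}

The proof of the next lemma uses the sign compatible decompositions of Graver \cite{G}.

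\begin{Lemma}\label{LemGauss}
Let $E=K(t_1,\ldots,t_l)$, where the initial forms of the $t_i\in V_{\nu^*}$ are algebraically independent over $\gr_\nu(V_\nu)$. Given a finite subset of $V_{\nu^*}\cap E$, every sufficiently large model $R$ of $K$ lies in a model $A$ of $E$ which contains this subset and has $\gr_{\nu^*}(A)$ essentially finitely generated over $\gr_\nu(R)$.
\end{Lemma}

\begin{proof}
The value of a Laurent polynomial in the $t_i$ over $K$ is the least value of its terms. Add the $t_i$ to the given set. Write each of its elements as a quotient of polynomials, and divide the numerator and the denominator by a term of least value of the denominator. Let $z_1,\ldots,z_k$ be all the resulting terms. They have the form $z_j=c_jt^{\alpha_j}$ with $c_j\in K^\times$ and $\alpha_j\in\ZZ^l$, and they have nonnegative value. For every model $R$ of $K$, the model $A=R[z_1,\ldots,z_k]_\loc$ contains the given set.

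Define $\pi:\ZZ^k\rightarrow\ZZ^l$ by $\pi(\beta)=\sum\beta_j\alpha_j$. By Gordan's lemma, there is a finite set $G=-G\subset\ker\pi$ which contains monoid generators of the intersection of $\ker\pi$ with each orthant. For $g\in G$ we have $z^g\in K$. Suppose that $R$ contains those $z^g$ which have nonnegative value.

Let $\beta,\beta'\in\NN^k$ with $\pi(\beta)=\pi(\beta')$. Write $\beta'-\beta=\sum g_i$, with all $g_i\in G$ in the same orthant, and put
$$
\beta''=\beta+\sum_{\nu(z^{g_i})<0}g_i.
$$
Each coordinate of $\beta''$ lies between those of $\beta$ and $\beta'$, so $\beta''\in\NN^k$. Both $z^\beta$ and $z^{\beta'}$ lie in $Rz^{\beta''}$. It follows that every element of $R[z]$ is a sum $\sum r_\beta z^\beta$, with $r_\beta\in R$, in which the $\pi(\beta)$ are distinct. Its initial form is the sum of the initial forms of its terms of least value. Thus $\gr_{\nu^*}(R[z])$ is generated over $\gr_\nu(R)$ by the $\ini(z_j)$.
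\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Clearly 2) implies 1). Replacing $R_0$ with a model of $K$ does not change $E^\dagger$, so 1) implies 3) by Proposition \ref{PropMain}.

Assume 3). Let $g_1,\ldots,g_m\in V_{\nu^*}$ generate $K^*$ over $K$ and include the given finite subset. Since $E^\dagger$ is henselian, $K^*E^\dagger$ has a valuation basis over $E^\dagger$, and the $g_i$ are integral over the valuation ring of $E^\dagger$. By Lemmas \ref{LemDagger} and \ref{LemLattice}, there is a valuation basis $\beta_1,\ldots,\beta_n$ such that
$$
\overline A[g]=\bigoplus_j\overline A\beta_j
$$
for all sufficiently large models $A$ of $E$. This ring is a domain finite over a complete local ring, so it is local and dominated by $\nu^*$. It is closed by Lemma \ref{LemClosed}. Hence it is the closure of the model $S=A[g]_\loc$ of $K^*$. By (\ref{eqFree}) and Lemma \ref{LemClosed}, $\gr_{\nu^*}(S)$ is free of rank $n$ over $\gr_{\nu^*}(A)$. Choosing $R\subset A$ as in Lemma \ref{LemGauss}, we obtain 2). If $K^*/K$ is finite, then $E=K$ and $n=ef$, and we take $R=A$.
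\end{proof}

\section{Valuations of arbitrary rank}\label{SecRank}

In this section and the next, $K^*/K$ is finite.

Let $\Phi\in V_\nu[X]$ be monic with $\Phi(0)\in m_\nu$ and $\Phi'(0)\notin m_\nu$, and let $u\in K^h$ be its root of positive value. For a local ring $A\subset V_\nu$ which is dominated by $\nu$ and contains the coefficients of $\Phi$, put
$$
A'=(A[X]/(\Phi))_{(m_A,X)}.
$$
Then $X\mapsto u$ identifies $V_\nu'$ with the valuation ring of $K(u)$. Every finite subset of $K^h$ lies in such a field $K(u)$. Both facts follow from the description of the henselization as a limit of standard \'etale neighborhoods \cite{Ra}.

For normal excellent rings, the following lemma is contained in Proposition 1.7 \cite{C3}. We give a different proof, which needs neither hypothesis.

\begin{Lemma}\label{LemEtale}
There is a finite subset of $V_\nu$ such that $A'\subset V_\nu'$ and $\gr_\nu(A')=\gr_\nu(A)$ whenever $A$ contains this subset.
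\end{Lemma}

\begin{proof}
Write $V=V_\nu$. Since $\nu$ has finite rank, $V[X]/(\Phi)$ has finitely many prime ideals. In each prime which is not contained in $\mathfrak n=(m_\nu,X)$, choose an element outside $\mathfrak n$. Suppose that $A$ contains the coefficients of $\Phi$ and of these elements, so that the elements are units in $A'$. Then $A'\otimes_AV$ is a localization of $V[X]/(\Phi)$ in which exactly the primes contained in $\mathfrak n$ survive. Hence $A'\otimes_AV=V'$. As $A'$ is flat over $A$, we have $A'\subset V'$.

Let $a\in V$ have value $\gamma$. Then $\mathcal P_\gamma(A)$ and $\mathcal P_\gamma^+(A)$ are the kernels of the maps from $A$ to $V/aV$ and $V/am_\nu$. The maximal ideal of $V'$ is $m_\nu V'$. By flatness,
$$
\mathcal P_\gamma(A')/\mathcal P^+_\gamma(A')=\big(\mathcal P_\gamma(A)/\mathcal P^+_\gamma(A)\big)\otimes_AA'.
$$
The right side is $\mathcal P_\gamma(A)/\mathcal P^+_\gamma(A)$, because this module is killed by $m_A$ and $A'/m_AA'=A/m_A$.
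\end{proof}

Suppose that $\delta(\nu^*/\nu)=0$. A standard family $b_1,\ldots,b_n\in K^*$, with $n=ef$, is then a basis of $(K^*)^h=K^*K^h$ over $K^h$. Choose $\Phi$ so that $K(u)$ contains the coordinates of a $K$-basis of $K^*$. Then
\begin{equation}\label{eqRed}
b_1,\ldots,b_n\text{ is a valuation basis of }K^*(u)\text{ over }K(u).
\end{equation}
We will apply Lemma \ref{LemEtale} to this $\Phi$ over both $V_\nu$ and $V_{\nu^*}$. As $R$ runs through the models of $K$, the rings $R'$ exhaust $V_\nu'$.

\begin{proof}[Proof of Theorem \ref{ThmD}]
{\it 1) implies 2).} We first treat $i=r$. Enlarge the given subset of $V_{\nu^*}$ to include the set given by Lemma \ref{LemEtale} for $\nu^*$. The ring $V_{\nu^*}$ is a localization of the integral closure of $V_\nu$ in $K^*$. So there are generators $g=(g_1,\ldots,g_m)$ of $K^*/K$, integral over $V_\nu$, such that $V_\nu[g]_\loc$ contains the enlarged set.

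Put $S=R[g]_\loc$. For sufficiently large $R$, the $g_j$ are integral over $R$ and $S$ contains the enlarged set. By Lemma \ref{LemEtale},
$$
\gr_\nu(R)=\gr_\nu(R'),\qquad\gr_{\nu^*}(S)=\gr_{\nu^*}(S'),\qquad S'=R'[g]_\loc.
$$
By (\ref{eqRed}) and Lemma \ref{LemLattice}, $R'[g]$ is free over $R'$ on a valuation basis when $R$ is sufficiently large. The center of $\nu^*$ on it is a maximal ideal. By (\ref{eqFree}), $\gr_{\nu^*}(S)$ is free of rank $ef$ over $\gr_\nu(R)$.

By (\ref{eqAdd}), each $\nu_i^*/\nu_i$ is defectless. The same argument therefore applies to $R_{(i)}$ and to $S_{(i)}$, which is a localization of $R_{(i)}[g]$. It requires only that $S_{(i)}$ contain a finite subset of $V_{\nu_i^*}$ which is independent of $g$, and that $R_{(i)}$ be sufficiently large. Since $V_{\nu_i^*}$ and $V_{\nu_i}$ are localizations of $V_{\nu^*}$ and $V_\nu$, we can arrange this for all $i$ at once, by enlarging the given subset before choosing $g$ and then enlarging $R$.

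\smallskip
It is clear that 2) implies 3).

\smallskip
{\it 3) implies 1), under the separability hypothesis.} By (\ref{eqAdd}), we must show that each $\mu_i^*/\mu_i$ is defectless. Replacing $\nu^*,R,S$ with $\nu_i^*,R_{(i)},S_{(i)}$, we may assume that $i=r$. Write $\lambda=\nu_{r-1}^*$ and $\mu=\mu_r^*$. Let $F\subset F'$ be the completions of $K_{r-1}\subset K_{r-1}^*$ for $\mu$.

Let $\ini(s_1),\ldots,\ini(s_m)$ generate $\gr_{\nu^*}(S)$ over $\gr_\nu(R)$. The set of $\alpha\in\NN^m$ with $\lambda(s^\alpha)\in\lambda(K^\times)$ is the intersection of $\NN^m$ with a subgroup of $\ZZ^m$. Thus it is a monoid with finitely many generators $\alpha_1,\ldots,\alpha_q$. Choose $c_j\in K$ with $\lambda(c_js^{\alpha_j})=0$, and let $u_j\in K_{r-1}^*$ be the residue of $c_js^{\alpha_j}$. By 2) of Lemma \ref{LemBasis}, there is a basis of $F'/F$ for which all monomials in the $u_j$ are tight. If $c\in K$ and $\lambda(cs^\alpha)=0$, then the residue of $cs^\alpha$ is a $K_{r-1}$-multiple of such a monomial, so it is tight.

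Let $0\ne x\in K_{r-1}^*$. Since $K^*/K$ is algebraic, $x$ is the residue of $a/b$ for some $a\in S$ and $b\in R$ with $\lambda(a)=\lambda(b)$. Let $N$ be the set of residues of the elements $a'/b$, where $a'\in S$ and $\lambda(a')\ge\lambda(b)$. These $a'$ form an ideal of $S$. Thus $N$ is a finitely generated module over the image of $S$ in $K_{r-1}^*$, which is a Noetherian local ring dominated by $\mu$.

Put $a_0=a$. As long as $\lambda(a_k)=\lambda(b)$, subtract from $a_k$ a sum of terms $cs^\alpha$, with $c\in R$ and $\nu^*(cs^\alpha)=\nu^*(a_k)$, to obtain $a_{k+1}\in S$ of larger value. Let $x_k\in N$ be the residue of $a_k/b$. The values $\mu(x_k)$ strictly increase. By Lemma \ref{LemClosed}, the $x_k$ either become zero or tend to zero. Each $x-x_k$ is a sum of tight elements of value $\ge\mu(x)$, so $\omega(x-x_k)\ge\mu(x)$. As $F$ is complete, $\omega$ and $\mu$ define the same topology on $F'$. Hence $\omega(x)\ge\mu(x)$, and $x$ is tight.

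By 3) of Lemma \ref{LemBasis}, $F'/F$ has a valuation basis. Since $K_{r-1}^*/K_{r-1}$ is separable, $[F':F]$ is the degree of the extension of henselizations. Thus $\delta(\mu_r^*/\mu_r)=0$.
\end{proof}

\begin{Example}\label{Ex2}
In every characteristic $p>0$ there is an extension $R\subset S$ of five dimensional regular local rings, dominated by a valuation $\nu^*$ of rank 2, such that $K^*/K$ is Galois of degree $p$, $K_1^*=K_1$ and $\gr_{\nu^*}(S)=\gr_\nu(R)$, but $\delta(\nu^*/\nu)=1$.
\end{Example}

\begin{proof}
Let $k$ be algebraically closed of characteristic $p$, and let $\ell\ne p$ be a prime. In the algebraically closed field of generalized power series $k((t^{\QQ}))$, put $y=\sum_{i\ge1}t^{1-\ell^{-i}}$. If $\rho$ is algebraic over $k(t)$, then ${\rm ord}(y-\rho)<1$. Otherwise $\rho$ would have infinitely many conjugates under the automorphisms $t^\gamma\mapsto\chi(\gamma)t^\gamma$, where $\chi$ is a character of $\QQ/\ZZ$. So $y$ is transcendental over $k(t)$. Factoring polynomials in $y$, we also see that the automorphism $\sigma:y\mapsto y+t$ of $B=k[t,y]$ preserves leading terms.

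Let $A=B^\sigma=k[t,y^p-t^{p-1}y]$. The value groups of $\QF(A)$ and $\QF(B)$ lie between $\ZZ$ and $\ZZ[1/\ell]$, and the index divides $p$. Hence they are the same group $\Gamma$. Let $H$ be the semigroup of values of $B$.

Choose $z\in1+xk[[x]]$ transcendental over $k(x)$. The powers $z^\gamma\in1+xk[[x]]$ are defined for $\gamma\in\ZZ[1/\ell]$, and are linearly independent over $k(x)$. Map $k[x]\otimes_kB\otimes_kB$ to the generalized power series in $\tau$ over $k((x))$, using $t^\gamma\mapsto z^\gamma\tau^\gamma$ on the first copy of $B$ and $t^\gamma\mapsto\tau^\gamma$ on the second.

A nonzero element can be written as $\sum c_{ij}(x)\otimes g_i\otimes h_j$, where the $g_i$ have distinct leading terms $t^{\alpha_i}$ and the $h_j$ have distinct leading terms $t^{\beta_j}$. Let $\gamma$ be the least $\alpha_i+\beta_j$ with $c_{ij}\ne0$. The leading term of the image is
$$
\Big(\sum_{\alpha_i+\beta_j=\gamma}c_{ij}(x)z^{\alpha_i}\Big)\tau^\gamma\ne0.
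$$
Define the value of the element under $\nu^*$ to be the pair consisting of $\gamma$ and the order in $x$ of this coefficient, ordered lexicographically. Let
$$
R=(k[x]\otimes A\otimes B)_\loc\subset S=(k[x]\otimes B\otimes B)_\loc.
$$
The residue field of $\nu^*$ is $k$, and both rings have semigroup $H\times\NN$. So their graded rings are equal and $e=f=1$. The Galois group is generated by $1\otimes\sigma\otimes1$, which preserves $\nu^*$. Thus $\delta(\nu^*/\nu)=1$. Finally, $K_1$ and $K_1^*$ are both equal to $k(x,z^\gamma\mid\gamma\in\Gamma)$.
\end{proof}

\section{The Abhyankar Jung theorem for defectless extensions}\label{SecAJ}

We now prove Theorem \ref{ThmE}. We will make the multiplication table of a valuation basis monomial, and read off the normalization from it. The normalization degenerates to a normal monoid algebra, as in Kato's theory of toric singularities \cite{Ka}.

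Choose $\Phi$, $u$ and a standard family $b_1=1,b_2,\ldots,b_n$ as in (\ref{eqRed}). Write
$$
b_ib_j=\sum_ka_{ijk}b_k\quad\text{with }a_{ijk}\in K(u).
$$
From now on we only consider triples with $a_{ijk}\ne0$. Since the $b_k$ are a valuation basis,
$$
h_{ijk}:=\nu^*(a_{ijk}b_k)-\nu^*(b_ib_j)\ge0.
$$
Let $H\subset\Gamma_{\nu^*}$ be the group generated by the values of the $b_j$ and the $a_{ijk}$. The group $H\cap\Gamma_\nu$ is free of finite rank. Choose a basis $\gamma_1,\ldots,\gamma_m$ of it consisting of positive elements, and a homomorphism $\theta:H\cap\Gamma_\nu\rightarrow K^\times$ with $\nu(\theta(h))=h$.

Let $\Sigma$ contain the $\theta(\gamma_j)$ and the $\theta(eh_{ijk})$. Add finitely many elements so that the following hold for every model $R\supset\Sigma$.
\begin{enumerate}
\item[a)] The elements $a_{ijk}/\theta(\nu^*(a_{ijk}))$ lie in $R'$. They are then units of $R'$.
\item[b)] Lemma \ref{LemEtale} applies to $R$, and to the localization $S$ at the center of $\nu^*$ of the integral closure of $R$ in $K^*$.
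\end{enumerate}
Condition b) can be met because these rings $S$ exhaust $V_{\nu^*}$.

Now let $R$ be as in the theorem, with regular parameters $x_1,\ldots,x_d$ and residue field $k$. Then $R'$ is regular, with the same parameters and residue field. Each $\theta(h)$ is a unit times a Laurent monomial $x^{\varepsilon(h)}$. The homomorphism $\varepsilon:H\cap\Gamma_\nu\rightarrow\ZZ^d$ extends uniquely to $\varepsilon:H\rightarrow\frac1e\ZZ^d$, and
$$
h=\sum_{i=1}^d\varepsilon(h)_i\,\nu(x_i)\quad\text{for all }h\in H.
$$
Thus $\varepsilon$ is injective, and $\varepsilon(h)\in\ZZ^d$ if and only if $h\in\Gamma_\nu$. The lattice $M=\ZZ^d+\varepsilon(H)$ therefore satisfies $M/\ZZ^d\cong\Gamma_{\nu^*}/\Gamma_\nu$. Since $\theta(eh_{ijk})\in R$, the entries of $\varepsilon(h_{ijk})$ are nonnegative.

Write $\varepsilon(\nu^*(b_j))=n_j+q_j$ with $n_j\in\ZZ^d$ and $q_j\in[0,1)^d$, and put $w_j=x^{-n_j}b_j$. The $w_j$ are a valuation basis, and $w_1=1$. Each class of $M/\ZZ^d$ is represented by $q_j$ for exactly $f$ indices $j$. By a),
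\begin{equation}\label{eqTable}
w_iw_j=\sum_kv_{ijk}\,x^{q_i+q_j-q_k+\varepsilon(h_{ijk})}\,w_k
\end{equation}
with units $v_{ijk}\in R'$. The exponents are integers greater than $-1$, so they are nonnegative. Hence $\Lambda=\bigoplus_jR'w_j$ is a ring, finite over $R'$, with quotient field $K^*(u)$.

\begin{Lemma}\label{LemNormal}
The ring $\Lambda$ is normal.
\end{Lemma}

\begin{proof}
Let $|q|$ be the sum of the entries of $q$. Give $\sum r_jw_j\in\Lambda$ the order
$$
\min_j\{{\rm ord}_{m_{R'}}(r_j)+|q_j|\}\in\tfrac1e\NN\cup\{\infty\}.
$$
By (\ref{eqTable}), this defines a multiplicative filtration. Its topology is the $m_{R'}$-adic topology, so all ideals of $\Lambda$ are closed. Its associated graded ring is $B=\bigoplus_jk[X_1,\ldots,X_d]W_j$, with multiplication
$$
W_iW_j=\sum_{k:\,h_{ijk}=0}\overline v_{ijk}\,X^{q_i+q_j-q_k}\,W_k.
$$
The ring $B$ is graded by $M_+=M\cap\QQ_{\ge0}^d$, where $X^\alpha W_j$ has degree $\alpha+q_j$. The component of each degree in $M_+$ has dimension $f$ over $k$.

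Taking initial forms in (\ref{eqTable}) shows that $X_i\mapsto\ini(x_i)$ and $W_j\mapsto\ini(w_j)$ define a ring homomorphism $B\rightarrow\gr_{\nu^*}(\Lambda)$. It is injective on each $M_+$-homogeneous component, because the $w_j$ are a valuation basis. Thus products of nonzero homogeneous elements of $B$ are nonzero. The degree zero component is therefore a field $k'$ of degree $f$ over $k$, and every component is one dimensional over $k'$. Since $M$ is free, inverting the nonzero homogeneous elements gives the group algebra $k'[M]$. Hence $B\cong k'[M_+]$, which is a Noetherian normal domain.

A ring with an exhaustive filtration, whose principal ideals are closed and whose associated graded ring is a completely integrally closed domain, is itself completely integrally closed (Chapter V, \S1.4, Proposition 15 \cite{B}). Thus $\Lambda$ is normal.
\end{proof}

By Lemma \ref{LemNormal}, $\Lambda$ is the integral closure of $R'$ in $K^*(u)$. Hence $\Lambda_\loc$ contains $S$ and $u$, and so it contains $S'$. Conversely, $S'$ is normal, being a localization of an \'etale algebra over the normal ring $S$, and it contains $R'$. Therefore $S'=\Lambda_\loc$. By b) and (\ref{eqFree}),
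$$
\gr_{\nu^*}(S)=\gr_{\nu^*}(S')=\gr_{\nu^*}(\Lambda)=\bigoplus_{j=1}^{ef}\gr_\nu(R)\,\ini(w_j).
$$
This proves 1). We have $\nu^*(w_j)\in\Gamma_\nu$ exactly when $q_j=0$, that is, exactly when $\nu^*(w_j)=0$. The initial forms of these $w_j$ are a $k$-basis of the degree zero part $S/m_S$. This proves 2), and finishes the proof of Theorem \ref{ThmE}.

\begin{thebibliography}{99}

\bibitem{BGR} S. Bosch, U. G\"untzer and R. Remmert, Non-Archimedean Analysis, Springer, 1984.

\bibitem{B} N. Bourbaki, Commutative Algebra, Chapters 1--7, Springer, 1989.

\bibitem{CJS} V. Cossart, U. Jannsen and S. Saito, Canonical embedded and non-embedded resolution of singularities for excellent two-dimensional schemes, arXiv:0905.2191; Lecture Notes in Math. 2270, Springer, 2020.

\bibitem{CoP} V. Cossart and O. Piltant, Resolution of singularities of arithmetical threefolds, J. Algebra 529 (2019).

\bibitem{C1} S. D. Cutkosky, A generalization of the Abhyankar Jung theorem to associated graded rings of valuations, arXiv:1411.4843.

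\bibitem{C4} S. D. Cutkosky, Ramification of valuations and local rings, arXiv:1508.03362.

\bibitem{C2} S. D. Cutkosky, The role of defect and splitting in finite generation of extensions of associated graded rings along a valuation, Algebra Number Theory 11 (2017), arXiv:1701.01074.

\bibitem{C3} S. D. Cutkosky, Finite generation of extensions of associated graded rings along a valuation, J. London Math. Soc. 98 (2018), arXiv:1704.05713.

\bibitem{CG} S. D. Cutkosky and L. Ghezzi, Completions of valuation rings, Contemp. Math. 386 (2005).

\bibitem{CP} S. D. Cutkosky and O. Piltant, Ramification of valuations, Adv. Math. 183 (2004).

\bibitem{D} R. Datta, Essential finite generation of extensions of valuation rings, arXiv:2101.08337.

\bibitem{E} O. Endler, Valuation Theory, Springer, 1972.

\bibitem{GHK} L. Ghezzi, H. T. H\`a and O. Kashcheyeva, Toroidalization of generating sequences in dimension two function fields, J. Algebra 301 (2006).

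\bibitem{GK} L. Ghezzi and O. Kashcheyeva, Toroidalization of generating sequences in dimension two function fields of positive characteristic, J. Pure Appl. Algebra 209 (2007).

\bibitem{G} J. E. Graver, On the foundations of linear and integer linear programming I, Math. Programming 9 (1975).

\bibitem{H} H. Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero, Ann. of Math. 79 (1964).

\bibitem{Ka} K. Kato, Toric singularities, Amer. J. Math. 116 (1994).

\bibitem{Ku} F.-V. Kuhlmann, The defect, arXiv:1004.2135.

\bibitem{PS} A. Perry and S. Schreieder, Resolution of singularities in large characteristic, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem{Ra} M. Raynaud, Anneaux locaux hens\'eliens, Lecture Notes in Math. 169, Springer, 1970.

\bibitem{T1} B. Teissier, Valuations, deformations, and toric geometry, Fields Inst. Commun. 33 (2003).

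\bibitem{T2} B. Teissier, Overweight deformations of affine toric varieties and local uniformization, arXiv:1401.5204.

\bibitem{ZS} O. Zariski and P. Samuel, Commutative Algebra, Volume II, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
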